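\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}
\setlist{topsep=3pt,partopsep=0pt,itemsep=1pt,parsep=0pt}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{The existence of sparse cyclic Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steiner triple systems of arbitrarily high sparseness exist, but Fujiwara proved in 2007 that a cyclic one is never $13$-sparse. This paper shows that the exact limit for cyclic systems is $10$. No cyclic Steiner triple system of order $v>3$ is $11$-sparse, and a cyclic $10$-sparse system exists for every $v\equiv1\pmod 6$ without small prime factors. Moreover, a cyclic $6$-sparse system, and in particular a cyclic anti-Pasch system, exists for every sufficiently large $v\equiv1,3\pmod 6$.
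\end{abstract}

\noindent{\bf Keywords}: cyclic Steiner triple system; sparseness; anti-Pasch; difference family

\section{Introduction}

A {\em Steiner triple system} of order $v$, briefly STS$(v)$, consists of $v$ {\em points} and a family of $3$-subsets, called {\em blocks}, such that any two points lie in exactly one block. It is {\em cyclic} if its point set is $\Z_v$ and every translate of a block is a block. Peltesohn \cite{Pel} in 1939 constructed a cyclic STS$(v)$ for every $v\equiv1,3\pmod 6$ other than $9$.

An STS is {\em $r$-sparse} if any $i$ of its blocks, $2\le i\le r$, cover at least $i+3$ points. The $4$-sparse systems are also called {\em anti-Pasch}. Erd\H{o}s \cite{Erd} in 1973 conjectured that for each $r$ there is an $r$-sparse STS$(v)$ for all large $v\equiv1,3\pmod 6$. The case $r=4$ was settled in \cite{GGW,LCGG}. Colbourn, Mendelsohn, Rosa and \v{S}ir\'a\v{n} \cite{CMRS} found cyclic $5$-sparse systems of small orders, and Wolfe \cite{Wol} obtained $5$-sparse systems for almost all admissible orders. Forbes, Grannell and Griggs \cite{FGG} found the first $6$-sparse systems, starting from cyclic examples of prime order. After the approximate solutions in \cite{BW,GKLO}, the conjecture was proved by Kwan, Sah, Sawhney and Simkin \cite{KSSS}. Delcourt and Postle \cite{DP2} extended it to all Steiner systems.

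These general results give no control of automorphisms, and the conjecture in fact fails for cyclic systems.

\begin{Theorem}\label{thm:fuj}{\rm\cite{Fuj}}
No STS$(v)$ with $v>3$ that admits a point-transitive abelian automorphism group is $13$-sparse.
\end{Theorem}

Thus the largest sparseness attained by a cyclic system lies between $6$ and $12$. As far as we know, no cyclic $7$-sparse system has been found, and the existence of cyclic anti-Pasch systems has not been established for all large admissible orders. See \cite{Fujsurvey} for a survey. Our main theorem determines the largest sparseness.

\begin{Theorem}\label{thm:main}
\begin{itemize}
\item[$(1)$] No STS$(v)$ with $v>3$ that admits a point-transitive abelian automorphism group is $11$-sparse.
\item[$(2)$] There is a constant $q$ such that a cyclic $10$-sparse STS$(v)$ exists for every $v\equiv1\pmod 6$ that has no prime factor below $q$.
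\end{itemize}
\end{Theorem}

Part (2) covers all large primes $v\equiv1\pmod 6$, and a positive proportion of all orders. With no condition on prime factors we obtain the following.

\begin{Theorem}\label{thm:six}
There exists a cyclic $6$-sparse STS$(v)$ for every sufficiently large $v\equiv1,3\pmod 6$.
\end{Theorem}

A dense configuration in a cyclic system imposes linear equations on the base blocks. In Section~\ref{sec:con} we construct difference families that avoid certain systems of equations. In Section~\ref{sec:conf} we show that this excludes the dense configurations.

\section{Preliminaries}

Let $v\equiv1,3\pmod 6$. Constants implied by $O(\cdot)$ never depend on $v$. A {\em difference} is a pair $\pm x$ of nonzero elements of $\Z_v$. Let $\D$ be the set of all differences, omitting $\pm v/3$ if $3\mid v$. Then $3$ divides $|\D|$. A {\em difference family} is a family of $3$-subsets, called {\em base blocks}, whose differences partition $\D$. The translates of the base blocks form a cyclic STS$(v)$, where for $3\mid v$ we add the cosets of $\{0,v/3,2v/3\}$, called {\em short blocks}.

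We order each base block as $(x_0,x_1,x_2)$ and call the index of a point its {\em role}. Translates inherit the roles, and a point has different roles in different translates of one base block. The {\em centre values} of the block are the three elements $3x_i-(x_0+x_1+x_2)$. They are unchanged by translation.

A {\em form} in a block is an expression $\lambda_0x_0+\lambda_1x_1+\lambda_2x_2$ with rational coefficients of sum $0$. The forms in a block make up a space of dimension $2$. An {\em edge form} is a nonzero multiple of some $x_i-x_k$. A form in several blocks is a sum of forms in the individual blocks.

A {\em system} on $j$ blocks is a finite set of forms in $j$ blocks with integer coefficients. It is {\em satisfied} by $j$ distinct base blocks if, for some ordering of their points, all its forms vanish modulo $v$. We identify a system with its rational span $R$, and call the members of $R$ {\em relations}. For a set $S$ of the blocks, $R_S$ is the space of relations that involve only blocks of $S$. Every subspace of $R$ is spanned by integer combinations of the given forms, so we may regard it as a system that is satisfied whenever $R$ is.

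A system $R$ on $j$ blocks is {\em forbidden} if it has one of the following types:
\begin{itemize}
\item[(F1)] $\dim R\ge j$, and $R$ contains no edge form of a single block;
\item[(F2)] $\dim R\ge j+1$;
\item[(F3)] $j\ge3$, $\dim R=j-1$, and $\dim R_S\le|S|-2$ whenever $2\le|S|<j$.
\end{itemize}
We often use the fact that a fixed integer system of rank $\rho$ in $n$ unknowns has $O(v^{n-\rho})$ solutions modulo $v$, whatever the right-hand sides are.

We also need the following theorem of Delcourt and Postle \cite{DP1}; related results are in \cite{GJKKL}. It is stated in \cite[Theorem 2.10]{DP2}, where (iv) is replaced by two weaker hypotheses.

\begin{Theorem}\label{thm:DP}{\rm\cite{DP1,DP2}}
For integers $r,g\ge2$ and $\beta\in(0,1)$ there is $\alpha>0$ such that the following holds for all large $D$. Let $G_1$ be an $r$-uniform hypergraph, let $G_2$ be a hypergraph with edges of size at most $r$, and let $A=V(G_1)\cap V(G_2)$. Suppose that every edge of $G_2$ has exactly one vertex in $A$. Let certain matchings of $G_1\cup G_2$, of sizes between $2$ and $g$, be called conflicts. Assume that:
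\begin{itemize}
\item[{\rm(i)}] in $G_1$, all degrees are at most $D$, and those in $A$ are at least $D-D^{1-\beta}$; in $G_2$, the degrees in $A$ are at least $D^{1-\alpha}$, and the others are at most $D$;
\item[{\rm(ii)}] any two vertices lie in at most $D^{1-\beta}$ edges;
\item[{\rm(iii)}] each edge lies in at most $\alpha D^{s-1}\log D$ conflicts of size $s$, and for $2\le t<s$ any $t$ edges lie in at most $D^{s-t-\beta}$ conflicts of size $s$;
\item[{\rm(iv)}] each edge lies in at most $D^{1-\beta}$ conflicts of size $2$.
\end{itemize}
Then $G_1\cup G_2$ has a matching that covers $A$ and contains no conflict.
\end{Theorem}

\section{Constructions for difference families}\label{sec:con}

This section proves the following theorem.

\begin{Theorem}\label{thm:DF}
Let $\LL$ be a finite list of forbidden systems, each on at most ten blocks. For every sufficiently large $v\equiv1,3\pmod 6$ there is a difference family in $\Z_v$ whose centre values are all distinct and whose base blocks satisfy no system in $\LL$.
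\end{Theorem}

We follow the scheme of \cite{DP2}: set aside a random reserve, cover everything else by Theorem~\ref{thm:DP}, and absorb the unused part of the reserve. Here the absorbers are placed by the same application of Theorem~\ref{thm:DP}. Building absorbers from graphs of large girth is a known device; see for example \cite{FK}.

Replace each system of type (F1) or (F2) in $\LL$ by a subsystem $R_S$ of the same type with $S$ minimal. Then every $R\in\LL$ on $j$ blocks satisfies
\begin{equation}\label{eq:gap}
\dim R-\dim R_S\ge j-|S|+1\qquad(0<|S|<j),
\end{equation}
except when $R$ has type (F3) and $|S|=1$. In that case the left side equals $j-1$.

\subsection{Absorbers}

Fix a cubic bipartite graph $\Gamma$ with parts $V_1,V_2$, some of whose edges are called {\em twisted}, with the following property. For every set $Z$ of at most $11$ vertices, one component of $\Gamma-Z$ contains a cycle with exactly one twisted edge, and the other components, called {\em small}, together with $Z$ induce a forest.

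To obtain $\Gamma$, take a large cubic bipartite graph of large girth whose edge expansion is at least an absolute constant $c_0>0$. The bipartite double covers of the cubic Ramanujan graphs in \cite{Mor} will do. The components of $\Gamma-Z$ with at most half of the vertices have at most $33/c_0$ vertices in total, so the girth gives the forest. Now twist one edge in each of twelve vertex-disjoint cycles.

A small component is a tree, so it sends at least three edges to $Z$. If there are $h$ small components and $Z$ spans $e(Z)$ edges, then counting edges in the forest gives
\begin{equation}\label{eq:forest}
2h+e(Z)\le|Z|-1\qquad(Z\ne\emptyset).
\end{equation}

Fix $\omega\in V_2$. An edge with label $x\in\Z_v$ {\em contributes} $x$ to its end in $V_1$. To its end in $V_2$ it contributes $x$ if it is twisted and $-x$ otherwise. A {\em labelling} assigns labels to all edges so that the three contributions $a,b,c$ at each vertex other than $\omega$ have sum $0$. That vertex then carries the block $\{0,a,a+b\}$, where the order of the edges at each vertex is fixed in advance. The three labels at $\omega$ are the {\em terminals}.

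By \eqref{eq:forest}, $\Gamma-\omega$ is connected. Choose a spanning tree of it, and one more edge closing a cycle with an odd number of twisted edges. Let $k$ be the number of remaining edges of $\Gamma-\omega$, and call their labels the {\em parameters}. Since $v$ is odd, the terminals and parameters may be chosen freely, and they determine all other labels as linear forms with coefficients in $\frac12\Z$.

A labelling has two {\em states}. The blocks at $V_2\setminus\{\omega\}$ use each label of $\Gamma-\omega$ once. The blocks at $V_1$ use each of these labels and each terminal once. The {\em coordinates} of a labelling are the labels of $\Gamma-\omega$ and the centre values of all its blocks. Let $c$ be their number.

\begin{Lemma}\label{lem:abs}
Let $S$ be a set of $s$ vertices carrying blocks of one state, $1\le s\le10$. Among the forms in these blocks, let $\Phi$ consist of those that vanish identically, and $\Psi$ of those that depend only on the terminals. Then $\dim\Phi\le(s-1)/2$ and $\dim\Psi\le s$. If $\dim\Psi=s$, then each of the $s$ blocks uses a terminal, and these $s$ edge forms span $\Psi$. Furthermore, every coordinate involves a parameter, and no two coordinates are proportional.
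\end{Lemma}

\begin{proof}
A linear dependence among the labels is a combination of the vertex equations, with multiplier $0$ at $\omega$. Suppose that it involves only edges meeting $Z$. Then the multipliers at the ends of any other edge are equal, or opposite if the edge is twisted. So they vanish on the large component of $\Gamma-Z$. Beyond the equations at $Z$, each small component therefore yields at most one dependence.

Taking $Z=S$ in \eqref{eq:forest} gives the bound on $\Phi$. Taking $Z=S\cup\{\omega\}$ gives $\dim\Psi\le h+e(Z)\le s$, with equality only if $h=0$ and $e(Z)=s$. The case $s=1$ shows that every coordinate involves a parameter. If $|Z|=2$ then $h=0$, so the only dependence between two blocks comes from a common edge. Finally, the three edge forms and the three centre values of one block are pairwise non-proportional.
\end{proof}

Let $M$ be a constant that is large in terms of $\LL$ and $\Gamma$. A triple of terminals is {\em generic} if no nonzero integer form in them with coefficients at most $M$ in absolute value vanishes. A labelling is {\em proper} if
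\begin{itemize}
\item the labels of $\Gamma-\omega$ give distinct members of $\D$,
\item all its centre values are distinct, and
\item no blocks of a single state satisfy a system in $\LL$.
\end{itemize}
A forbidden system on $s$ blocks has dimension greater than $(s-1)/2$, so it is not contained in $\Phi$. Hence, by Lemma~\ref{lem:abs}, each way of failing to be proper is a nontrivial equation in the parameters and terminals. So for generic terminals, all but $O(v^{k-1})$ of the $v^k$ labellings are proper.

Similarly, a translation orbit of $3$-subsets is {\em proper} if it has three distinct differences in $\D$, has distinct centre values, and satisfies no one-block system in $\LL$. Each $\pm x\in\D$ lies in $v-O(1)$ proper orbits, since every one-block system in $\LL$ contains a form that depends on $z$ in the block $\{0,x,z\}$.

\subsection{The reserve}

Put $D=v^{k+2}$ and $\beta=1/(2k+4)$, so that $D^\beta=v^{1/2}$. Take $\alpha$ from Theorem~\ref{thm:DP} with $r=c+2$ and $g=10$. Let $\gamma=v^{-\eta}$, where the constant $\eta>0$ is so small that $\gamma^c\ge\max\{D^{-\alpha/2},v^{-1/4}\}$.

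Form $Y\subseteq\D$ by taking each difference of order greater than $M$ with probability $\gamma$. Form $W\subseteq\Z_v$ by taking each element with probability $\gamma$. All choices are independent. With high probability $2\le|Y|\le2\gamma v$, $|W|\le2\gamma v$, and the following hold.
\begin{itemize}
\item[(R1)] Each member of $\D$ lies in at least $\gamma^5v/2$ proper orbits whose other two differences are in $Y$ and whose centre values are in $W$.
\item[(R2)] Each generic triple of terminals has at least $\gamma^cv^k/2$ proper labellings whose labels on $\Gamma-\omega$ are in $Y$ and whose centre values are in $W$.
\end{itemize}
Indeed, one random choice changes the count in (R1) by $O(1)$ and the count in (R2) by $O(v^{k-1})$. So McDiarmid's inequality \cite{McD} bounds each failure probability by $\exp(-\Omega(v^{1/2}))$, and there are $O(v^3)$ events. Fix such sets, and write $Y=\{y_1,\dots,y_n\}$.

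We next choose disjoint pairs $U_1,\dots,U_{n-1}$ in $\D\setminus Y$, with union $U$, and put $U_0=U_n=\emptyset$. A {\em slot} is a $3$-subset of some $U_{i-1}\cup\{y_i\}\cup U_i$, regarded as a triple of terminals by fixing an order and signs. We require:
\begin{itemize}
\item[(R3)] Every slot is generic, and each nonzero integer form in the terminals with coefficients at most $M$ in absolute value takes any given value on $O(1)$ slots.
\end{itemize}
Forms involving only a member of $Y$ already behave as required. Choose the members of $U$ one at a time. Each choice completes $O(1)$ forms on slots. Make their values differ from $0$ and from the $O(n)$ values of the forms completed earlier. This excludes only $O(n)=o(v)$ choices.

\begin{Lemma}\label{lem:slots}
If $Y'\subseteq Y$ and $3$ divides $|Y'\cup U|$, then $Y'\cup U$ is a disjoint union of slots.
\end{Lemma}

\begin{proof}
For $i=1,\dots,n$ in turn, take what remains of $U_{i-1}$, take $y_i$ if $y_i\in Y'$, and take zero, one or two members of $U_i$ so that the number taken is divisible by $3$. This number is at most $5$, so it is $0$ or $3$. For $i=n$ the divisibility holds by hypothesis.
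\end{proof}

\subsection{Completion of the construction}

\noindent{\bf The hypergraphs.} Let $A_0=\D\setminus(Y\cup U)$, and let $A$ consist of $A_0$ and the slots. The vertices of our hypergraphs are slots, differences and centre values, regarded as three disjoint kinds of object. There are two kinds of edge.
\begin{itemize}
\item A proper orbit gives an {\em ordinary edge}, consisting of its three differences and its three centre values. Its only state is its block.
\item A proper labelling whose terminals form a slot gives an {\em absorber edge}, consisting of the slot, the differences on $\Gamma-\omega$ and all its centre values.
\end{itemize}
Let $G_1$ consist of the edges whose differences all lie in $A_0$ and whose centre values avoid $W$. Let $G_2$ consist of the edges counted in (R1) for members of $A_0$ and in (R2) for slots. Then $V(G_1)\cap V(G_2)=A$, and each edge of $G_2$ has exactly one vertex in $A$.

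\medskip
\noindent{\bf The weights.} In $G_2$, give ordinary edges weight $1/v$ and absorber edges weight $v^{-k}$. The {\em weight of a vertex} is the total weight of the edges containing it. In $G_2$, vertices in $A$ have weight at least $\gamma^c/2$, and the others have weight $O(\gamma)$.

In $G_1$, each slot lies in $(1-o(1))v^k$ absorber edges. Give them equal weights with sum $1$. They contribute $O(\gamma)$ to the weight of any difference or centre value.

It remains to weight the ordinary edges of $G_1$. Let $N$ be the matrix indexed by $A_0$ whose $(d,d')$ entry counts those edges that contain both $d$ and $d'$. Its diagonal entries are $v-o(v)$. The other entries in a row are at most $4$ and sum to twice the diagonal entry. As $|A_0|=v/2-o(v)$, the matrix $N$ differs from $vI+4J$ by $o(v)$ in the maximum row sum norm, where $J$ is the all-one matrix. The inverse of $vI+4J$ has norm at most $2/v$, so $N$ is invertible with $\|N^{-1}\|=O(1/v)$.

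Give an ordinary edge $e$ the weight $1/v+\sum_{d\in e\cap A_0}\phi(d)$. The requirement that every $d\in A_0$ has weight exactly $1$ in $G_1$ reads $N\phi=\delta$, where $\|\delta\|_\infty=o(1)$. So it can be met with all ordinary weights equal to $(1+o(1))/v$. A given centre value belongs to at most $v/2$ proper orbits, so its weight in $G_1$ is at most $1/2+o(1)$.

\medskip
\noindent{\bf Two estimates.} The forms below come from a finite set determined by $\LL$ and $\Gamma$, so we may assume that $M$ is large enough for (R3) to apply to them.
\begin{itemize}
\item[(W1)] Take two independent forms in the parameters and terminals, at least one of which involves a parameter. The absorber edges on which they take prescribed values have total weight $O(1/v)$.
\end{itemize}
If the parameter parts are independent, each of the $O(v)$ slots contributes $O(v^{-2})$. Otherwise a nonzero form in the terminals is prescribed. By (R3) this leaves $O(1)$ slots, each contributing $O(1/v)$.
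\begin{itemize}
\item[(W2)] For $1\le s\le10$, the edges having a state that contains $s$ given blocks, up to translation, have total weight $O(v^{-s})$.
\end{itemize}
This is clear for ordinary edges. For absorber edges, fix the positions of the blocks and apply Lemma~\ref{lem:abs}. Each slot contributes $O(v^{\dim\Psi-2s})$. If $\Psi=\Phi$, then summing over all slots gives $O(v^{1+(s-1)/2-2s})=O(v^{-s})$. If $\Psi\ne\Phi$, then the blocks prescribe a nonzero form in the terminals. So only $O(1)$ slots contribute, each by $O(v^{-s})$.

Two differences or centre values lie in $O(1)$ ordinary edges. Together with Lemma~\ref{lem:abs} and (W1), this shows that any two vertices lie in edges of total weight $O(1/v)$.

\medskip
\noindent{\bf The conflicts.} Call a matching of at least two edges a {\em conflict} if we can choose a state of each edge, and at least one block from each chosen state, so that the chosen blocks satisfy some $R\in\LL$.

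Fix a nonempty set $I$ of edges. Give each conflict properly containing $I$ the product of the weights of its edges outside $I$. There are $O(1)$ ways to choose $R$, the set $S$ of its $j$ blocks that come from $I$, these blocks themselves, and the grouping of the other blocks into edges. By \eqref{eq:gap}, the other blocks can be chosen in $O(v^{j-|S|-1})$ ways, or in $O(v^{j-1})$ ways if $R$ has type (F3) and $|S|=1$. By (W2), each choice contributes $O(v^{-(j-|S|)})$. So the total is $O(1)$ if $|I|=1$, and $O(1/v)$ if $|I|\ge2$.

For conflicts of size $2$ the total is also $O(1/v)$. The only case not yet covered is that $R$ has type (F3), one block $B$ is given, and the other $s=j-1\ge2$ blocks lie in one absorber edge. The projection $R'$ of $R$ to these $s$ blocks has dimension $s$, and $B$ prescribes the values of its forms. If $R'\subseteq\Psi$, then Lemma~\ref{lem:abs} shows that $R'$ contains a form in a single block. This gives a relation of $R$ on two blocks, contrary to (F3). Also, $R'$ has dimension at least $s-(s-1)/2>1$ modulo $\Phi$. So (W1) applies.

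\begin{proof}[Proof of Theorem~\ref{thm:DF}]
Replace each edge of weight $w$ by $\lfloor Dw\rfloor$ copies, and pad each copy to size $c+2$ with new vertices of its own. Copies of the edges of a conflict form a conflict. There were at most $v^{k+1}=D/v$ edges, so rounding lowers each degree by at most $D/v$. Since $D^\beta=v^{1/2}$, the estimates above give (i)--(iv) of Theorem~\ref{thm:DP}.

Take the resulting matching. It covers $A_0$ and contains one absorber edge for each slot. Each of its edges covers a multiple of three differences. So if $Y'$ is the uncovered part of $Y$, then $3$ divides $|Y'\cup U|$. Partition $Y'\cup U$ into slots by Lemma~\ref{lem:slots}. Use the state on $V_1$ for these slots and the other state for all remaining slots. Together with the blocks of the ordinary edges, this gives a difference family. Its centre values are distinct because the edges are proper and disjoint. It satisfies no system in $\LL$ because the edges are proper and contain no conflict.
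\end{proof}

\section{Configurations in cyclic systems}\label{sec:conf}

In this section we work in a cyclic STS$(v)$ given by Theorem~\ref{thm:DF}. The systems used below are read off from configurations of at most ten blocks. They are finite in number and independent of $v$, and we put all the forbidden ones into $\LL$.

Suppose that the STS is not $10$-sparse. Let $K$ be a smallest set of at least two blocks that covers at most $|K|+2$ points. Then $|K|\le10$, and $K$ is connected and covers exactly $|K|+2$ points. The {\em degree} of a point in a set of blocks is the number of its blocks through the point. A point of degree $1$ is {\em private}. By minimality $K$ has no private points, and
\begin{equation}\label{eq:private}
\text{a proper subset of $K$ with $s\ge2$ blocks has at least $s+3$ points and $6-s$ private points.}
\end{equation}

\subsection{The equations of a configuration}

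Let $T\subseteq K$. The blocks of $T$ that are translates of one base block form a {\em class}. Short blocks belong to no class. Let $j(T)$ be the number of classes, and let $m(T)=|T|-j(T)$.

Introduce a rational variable for each point of $T$. Impose the equations $x-x'=y-y'$ for corresponding pairs in two blocks of one class, and $x=x'$ for points of one short block. Let $V(T)$ be the solution space, viewed as a space of functions on the points. Let $\rk(T)$ be the rank of the equations, and put
$$\eps(T)=\rk(T)-m(T).$$
Classes of size one affect neither $m$ nor $\rk$. We call $T$ {\em reduced} if it has no such class.

A closed walk that moves from point to point along blocks of $T$ gives a relation among the base blocks: add up its steps class by class. Steps in short blocks are dropped after multiplying by $3$. Let $R(T)$ be the system spanned by these relations. It is satisfied by the base blocks. Equivalently, a relation arises by assigning a form to each block so that the coefficients at every point cancel, and then summing the forms in each class.

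If $T$ is connected, a member of $V(T)$ is determined up to a constant by its increments on the $j=j(T)$ classes. These increments are arbitrary subject to $R(T)$. So if $T$ has $p$ points,
\begin{equation}\label{eq:dim}
\dim R(T)=j+1+|T|-p+\eps(T),\qquad\text{and in particular}\qquad\dim R(K)=j(K)-1+\eps(K).
\end{equation}

A {\em height function} for a class $\C$ is a member of $V(T)$ that is non-constant on the blocks of $\C$ and constant on every other block. One exists if and only if the projection of $R(T)$ to the forms in $\C$ is not surjective. We choose its sign so that a single role of $\C$, the {\em top} role, is highest.

\begin{Lemma}\label{lem:level}
Let $T\subseteq K$ have no private points, and let $f$ be a height function for $\C$. Let $T_0$ be the set of blocks outside $\C$ on which $f$ takes its maximum. Then $T_0\ne\emptyset$, and the private points of $T_0$ are top points of different blocks of $\C$. If $|T_0|=1$, these three blocks are disjoint. If $|\C|\le4$, some block outside $\C$ is not in $T_0$.
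\end{Lemma}

\begin{proof}
A highest point can lie in a block of $\C$ only in the top role, so it lies in at most one such block. This proves the first two claims. If $|T_0|=1$, the three blocks are shifted from each other by differences of a block outside $\C$, so they are disjoint.

If the last claim fails, every lowest point lies in two blocks of $\C$, in the two lower roles. The set of blocks through the lowest points is then invariant under translation by a difference of $\C$. This difference has order at most $4$, hence order $3$, which is impossible.
\end{proof}

A {\em step} removes from a reduced set either a short block, or one block from a class of size at least three, or a whole class of size two. It lowers $m$ by $1$ and $\rk$ by at most $2$. It is a {\em peeling step} if a removed block has a private point. A peeling step lowers $\rk$ by at least $1$, so it does not increase $\eps$.

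For blocks $B=\{b_0,b_1,b_2\}$ and $C=\{c_0,c_1,c_2\}$ from different classes, the nine points $b_i+c_k$ are distinct. The {\em rows} $B+c_k$ and the {\em columns} $C+b_i$ are the {\em lines} of a {\em grid}. A grid has $m=\rk=4$. The following sets are called {\em basic}:
\begin{itemize}
\item[(a)] a single short block;
\item[(b)] two or three of the blocks $B+b_i$, up to translation;
\item[(c)] two rows, or two rows and two columns, or five lines of a grid.
\end{itemize}
Every reduced set with $m=1$ is basic, and every basic set has $\eps=1$. In (b) and (c), the space $V$ is obtained by treating the $b_i$ and $c_k$ in the expressions $b_i+b_k$ or $b_i+c_k$ as free variables.

\begin{Lemma}\label{lem:basic}
Let a step take a reduced set $T$ to a basic set $T'$. If it is a peeling step that lowers $\rk$ by exactly $1$, then $T$ is basic. If it does not lower $\rk$, then $T$ is a grid.
\end{Lemma}

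\begin{proof}
In both cases a removed equation $x=x'$ or $x-x'=y-y'$ involves only points of $T'$ and holds on $V(T')$. For a peeling step this is because some nonzero combination of the two removed equations holds on $V(T')$, and it cannot involve the private point. Here $x,x'$ lie in a removed block, so no block of $T'$ contains both. This rules out case (a). It also rules out the equation $x=x'$, since in (b) and (c) distinct points have distinct expressions.

In case (b), the pairs in no block of $T'$ have differences $2(b_i-b_k)$ or $2b_i-b_k-b_l$, apart from the one pair that lies in the missing block when $|T'|=2$. Each of these former differences belongs to only one pair. So the removed block is the missing $B+b_i$.

In case (c), two different pairs have the same difference on $V(T')$ only if they lie in parallel lines. So if $T'$ consists of two rows, the removed blocks are two columns, whose third points are not in $T'$. Otherwise the removed block is one further line.

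In each case the equation for the third point holds on $V(T')$ only when the removed block completes a grid. The lemma follows.
\end{proof}

Let $P$ be obtained from $K$ by deleting the classes of size one. If $P$ were empty, then $R(K)$ would have type (F3), by \eqref{eq:dim} applied to $K$ and to the components of its proper subsets. Hence $P\ne\emptyset$.

\begin{Lemma}\label{lem:seven}
$K$ has at least seven blocks.
\end{Lemma}

\begin{proof}
Suppose that $|K|\le6$, and first that $P\ne K$. By \eqref{eq:private} we can apply peeling steps to $P$ until $m=1$. So $\eps(K)=\eps(P)\ge1$. If $\eps(K)\ge2$, then $R(K)$ has type (F2). If $\eps(K)=1$, then $P$ is basic by Lemma~\ref{lem:basic}. Two points then agree on $V(K)$ only if they lie in one short block. So $R(K)$ contains no edge form, and it has type (F1).

Now let $P=K$, so that $1\le j(K)\le3$. Suppose that some class has a height function, and apply Lemma~\ref{lem:level}. If $|T_0|=1$, then $K$ has at least nine points. If $|T_0|\ge2$, then \eqref{eq:private} and the last claim of the lemma give at least seven blocks. Both are impossible. So $R(K)$ projects onto the forms of each class.

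For $j(K)=1$ this gives type (F2). For $j(K)=2$, either $R(K)$ has type (F2), or both projections are isomorphisms and it has type (F1). For $j(K)=3$, a general $2$-dimensional subspace of $R(K)$ is mapped isomorphically by all three projections, so it has type (F3). Each case is a contradiction.
\end{proof}

\subsection{Orders without small prime factors}

From now on, assume that $v$ has no prime factor below a large constant $q>3$. There are then no short blocks. Also, none of our finitely many systems can be satisfied if it contains an edge form, since a bounded multiple of a difference would vanish. So for any of these systems $R$ that is satisfied, (F1) and (F3) give:
\begin{equation}\label{eq:pair}
\begin{gathered}
\dim R_S\le|S|-1\text{ for every }S\ne\emptyset,\text{ and}\\
\text{if equality holds for some $|S|\ge2$, then there is a nonzero relation on two classes.}
\end{gathered}
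\end{equation}
For the second statement, take a minimal such $S$. By \eqref{eq:dim} we get $\eps(P)=\eps(K)\le0$. We will show that $P$ is a grid.

\begin{Lemma}\label{lem:small}
Let $T$ be a reduced proper subset of $K$ with six or seven blocks, no private points and $\eps(T)\le1$. Then $T$ contains a grid.
\end{Lemma}

\begin{proof}
By \eqref{eq:private}, $T$ is connected and has exactly $|T|+3$ points. So $j=j(T)\le3$, and $\dim R(T)\le j-1$ by \eqref{eq:dim}. If $j\le2$, every class has a height function. If $j=3$, some class has one, since otherwise $R(T)$ has type (F3). Lemma~\ref{lem:level} excludes $j=1$. So we may take a height function for a class $\C$ with $|\C|\le3$. Define $T_0$ as in Lemma~\ref{lem:level}.

Suppose that $|T_0|\ge2$. Then $|\C|\ge6-|T_0|$, so exactly one block $B'$ lies outside $\C\cup T_0$. Its three points lie in different blocks of $\C$. Hence $|\C|=|T_0|=3$, and all blocks of $\C$ have their top points in $T_0$. Each has one point in $B'$. Their three remaining points are not private, so they coincide. But three translates cannot share a point using only the two lower roles.

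So $T_0=\{B\}$, and $\C$ consists of the three columns of a grid with row $B$. Let $B_1,B_2$ be the other rows. At most three blocks of $T$ remain to cover $B_1\cup B_2$. If $B_1,B_2\in T$, we are done. Otherwise $|T|=7$, and each of the three remaining blocks meets $B_1$ once, meets $B_2$ once, and contains the tenth point $x$.

If $j=3$, then $m(T)=4$, and one of these blocks is a translate of $B$. The equations of $\C$ have rank $4$. That translate adds two more: one involves $x$, and one relates points of $B_1$ and $B_2$. So $\eps(T)\ge2$, a contradiction.

If $j=2$, translate so that $x=0$. The three blocks are the $B-b_i$, and $B_1=B+u$ meets all of them without containing $0$. So every $u+b_i$ is a difference of two points of $B$. By \eqref{eq:pair} these identities hold with $b_0,b_1,b_2$ as free variables. Write $u=b_k-b_l-b_0$. If $k=0$ then $0\in B_1$. If $k\ne0$ then $b_k$ has coefficient $2$ in $u+b_k$. Both are impossible.
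\end{proof}

When $K$ contains a grid, we call its other blocks {\em extra}. An extra block meets each line at most once. By \eqref{eq:private}, it does not lie inside the grid unless it is the only extra block.

\begin{Lemma}\label{lem:diag}
It is impossible that $K$ is reduced and consists of a grid and four extra blocks, in such a way that the points $b_i+c_i$ and the three points outside the grid have degree $2$, and the other six points have degree $3$.
\end{Lemma}

\begin{proof}
Suppose that it does. Let $\B$ and $\C$ be the classes of the rows and columns, and let $j=j(K)\le4$. Recall that $\dim R(K)\le j-1$. Join two extra blocks when they share a point outside the grid. This graph has three edges and no isolated vertex, so it is a path or a star. A leaf has two points in the grid, in different rows and columns.

Each line has two points in extra blocks. Together with the path between them in the tree, it gives a closed walk, which we call the {\em cycle} of the line. The three rows enter their cycles through three different edge forms of $\B$, and likewise for the columns. We use the following observation.
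\begin{itemize}
\item[$(*)$] If no extra block lies in $\C$, then the column cycles show that $R(K)$ projects onto the forms in $\C$. If also $j=3$, this projection is injective, so every row cycle gives the zero relation.
\end{itemize}

{\em Case 1: no extra block lies in $\B\cup\C$.} The row and column cycles give $\dim R(K)\ge4>j-1$. This covers $j=4$.

{\em Case 2: $j=2$.} By symmetry a leaf $E$ lies in $\B$. Take a height function for $\C$. The two rows meeting $E$ have the same height, and the third row is higher. Suppose that the maximum is higher still. Then Lemma~\ref{lem:level} shows that every extra block contains a highest point, which $E$ does not. So the third row has maximum height.

Its two points of degree $3$ are top points of columns, so the extra blocks through them lie in $\B$. These two blocks have maximum height, so they contain no other grid point. They are therefore the inner vertices of a path. But then $E$ meets one of them, although it has a different height.

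In the remaining cases $j=3$. Let $\E$ be the third class.

{\em Case 3: $|\E|=3$.} By symmetry the fourth extra block $F$ lies in $\B$. By $(*)$, each row cycle passes through $F$ and cancels the edge of the row there. So the three cycles use all three pairs of $F$, and each point of $F$ is on two of them. A grid point is on only one row cycle. Hence $F$ is the centre of a star.

In each row cycle the steps in the two leaves cancel. So the points of $F$ have the same role in all three leaves, and the two points of degree $3$ in a row have equal roles in their leaves. Each of the two remaining roles is thus taken by an even number of these six points. But it is taken exactly once in each of the three leaves.

{\em Case 4: $|\E|=2$.} Suppose that $\E$ has a height function. It is constant on the grid and on the two extra blocks outside $\E$, with the same value. So any point of a different height lies in both blocks of $\E$. There is just one such point, and it would have the same role in both blocks, which is impossible. Hence $R(K)$ projects isomorphically onto the forms in $\E$, and there is no nonzero relation on $\B$ and $\C$.

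A leaf in $\B\cup\C$ would give such a relation. So the tree is a path with leaves $E,E'\in\E$ and inner blocks $F,F'$. Let $w$ be the common point of $F$ and $F'$, and let $x,x'$ be their grid points. The walk $x,w,x'$, closed up in the grid, must give the zero relation. If $F$ and $F'$ were in different classes, this would make $w$ a grid point. So, by symmetry, both lie in $\B$, and $x,x'$ lie in one row.

Each of the other two rows meets both $E$ and $E'$. By $(*)$, the steps of its cycle in $E$ and $E'$ cancel. So its two points in $E$ and $E'$ have the same difference as the points of $E$ and $E'$ outside the grid. Thus two different pairs of $B$ have the same difference, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:grid}
$P$ is a grid.
\end{Lemma}

\begin{proof}
A grid is determined by any two of its lines. So two grids have at least eleven blocks between them, and $K$ contains at most one. Suppose that $P$ is not a grid. Let $Q$ be a minimal nonempty reduced subset of $K$ that has $\eps(Q)\le0$ and is not a grid. Then $m(Q)\ge2$.

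Choose a block $B\in Q$, lying in the grid if $Q$ contains one. Let $Q'$ result from the step that removes $B$. By minimality, every nonempty reduced subset of $Q'$ has $\eps\ge1$. It follows that $\eps(Q')=1$ and $\rk(Q')=\rk(Q)$.

Apply peeling steps to $Q'$ for as long as this is possible and $m>1$. Each lowers $\rk$ by exactly $1$. If we reach $m=1$, then Lemma~\ref{lem:basic} shows that $Q'$ is basic and $Q$ is a grid. So we stop at a reduced set $T$ with $\eps(T)=1$ that has no private points and contains no grid. By \eqref{eq:private} and Lemma~\ref{lem:small}, $|T|\ge8$.

Join two blocks of $K$ when they share a point of degree $2$ in $K$, and call the components {\em clusters}. The set $T$ is a union of clusters, and it avoids the cluster of $B$. Counting incidences shows that $K$ has at least six points of degree $2$. As $|K|\le10$, some cluster has at least three blocks. If $Q$ contains no grid, choose $B$ in this cluster if it meets $Q$. In any event $T$ avoids the cluster, so $|T|\le7$, a contradiction.

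Hence $Q$ contains a grid, and every cluster that meets the grid has at most two blocks. There are $n\le4$ extra blocks. They have $n-1$ points outside the grid, each of degree at least $2$. So they have at most $n+2$ incidences with grid points. At least three grid points therefore have degree $2$, and no two of these lie in one line. This forces $n=4$, and after renumbering we have exactly the degrees in Lemma~\ref{lem:diag}. Since $|T|\ge8$, all extra blocks lie in $Q$. So $K=Q$ is reduced, contrary to Lemma~\ref{lem:diag}.
\end{proof}

\section{Summary and proofs of the main theorems}

\noindent{\bf Proof of Theorem~\ref{thm:six}:} Take the cyclic STS$(v)$ of Section~\ref{sec:conf}. By Lemma~\ref{lem:seven} it is $6$-sparse. \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:main}(2):} The case $v=1$ is trivial. Otherwise $v\ge q$, so we may assume that $v$ is large. Take the same STS, and suppose that $K$ exists. By Lemma~\ref{lem:grid}, $K$ consists of a grid and extra blocks, each of which is alone in its class. So $\eps(K)=0$. By \eqref{eq:dim} and \eqref{eq:pair}, there is a nonzero relation on two classes.

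This relation assigns a form to each extra block, and at most two of these forms are nonzero. Their sum $\mu$ is supported on the grid points. The parts of the relation in the classes of the rows and columns are
$$-\sum_{i,k}\mu(b_i+c_k)\,b_i\qquad\text{and}\qquad-\sum_{i,k}\mu(b_i+c_k)\,c_k.$$
If no extra block has a nonzero form, the relation is zero. If exactly one has, then both parts are nonzero, because that block meets each line at most once. The relation would then involve three classes. So two extra blocks $E,E'$ have nonzero forms, and $\mu$ sums to zero on every line.

Neither $E$ nor $E'$ lies inside the grid. If both forms were supported on the grid, each would be supported on two points in different rows and columns. The line sums would force these to be the same two points, which is impossible. So $E$ and $E'$ share a point $w$ outside the grid, and $\mu$ is nonzero and supported on at most four points. These points must be the corners of a rectangle, with one diagonal $x,x'$ in $E$ and the other diagonal $y,y'$ in $E'$. Hence
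$$2w-x-x'=2w-y-y'.$$
So two different base blocks have a common centre value, contrary to Theorem~\ref{thm:DF}. \qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:main}(1):} A transitive abelian group $G$ acts regularly, so we identify the points with $G$. Suppose that the system is $11$-sparse. If every block is a coset of a subgroup of order $3$, then two such subgroups generate a subsystem of order $9$, which is not $11$-sparse. So some block $B$ has trivial stabilizer. Its set $\Delta B$ of differences then has six elements.

Suppose that $\Delta B$ is closed under doubling. Then doubling permutes the three pairs $\pm d$ in $\Delta B$.
\begin{itemize}
\item If it permutes them cyclically, they are $\pm a,\pm2a,\pm4a$. Some signed sum of these vanishes and the pairs are distinct, so $7a=0$.
\item If it interchanges two pairs, these generate a group of order $5$, which cannot contain $\Delta B$.
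\item If it fixes all three pairs, then $\Delta B$ generates a group of order $9$.
\end{itemize}
So we obtain seven blocks on seven points or nine blocks on nine points, a contradiction.

After translating, we may therefore write $B=\{0,a,b\}$ with $2a\notin\Delta B$. The block $C=\{-a,a,z\}$ through $-a$ and $a$ is not a translate of $B$, and so $z\ne0$. The rows $B-a$, $B+a$, $B+z$ and the columns $C$, $C+a$, $C+b$ form a grid on nine points. The block $B$ is a seventh block, and it contains the grid points $0$ and $a$. By sparseness, $b$ is not a grid point. Hence $B$ is disjoint from $B+z$, that is, $z\notin\Delta B$.

Let $C'=\{0,z,y\}$ be the block through $0$ and $z$. It is not a translate of $B$. So $C'$, $C'+a$ and $C'+b$ are disjoint, and $y\ne\pm a$. None of these three blocks is a column of the grid: the points $0,z$ lie in different columns, so do $a,z+a$, and $b$ lies in none. Finally, $B+y$ differs from the four translates of $B$ already used.

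We have found eleven distinct blocks. They cover only the nine grid points and $b,y,y+a,y+b$. So eleven blocks lie on at most thirteen points, a contradiction. \qed

\bigskip
Theorem~\ref{thm:main} determines the largest sparseness of a cyclic STS$(v)$ for all $v\equiv1\pmod 6$ without small prime factors. For the other large admissible orders, our results only place it between $6$ and $10$. Theorem~\ref{thm:DF} holds for these orders too. What remains is to decide which configurations are forced by differences of small order.

Our proofs give no useful bound on $q$ or on the threshold in Theorem~\ref{thm:six}. It would be interesting to find an explicit cyclic $10$-sparse system, and to determine the complete spectrum of cyclic anti-Pasch systems.

\end{document}
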